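# How many components does a smooth density need? Sharp approximation rates for finite mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how well $m$-component Gaussian mixtures approximate a Hölder ball of densities, for every smoothness $s>0$, dimension $d$ and $1\le p\le\infty$. The $L_p$ error is of order $m^{-\theta}$, where $\theta=\min\{s/d,(2+1/p)/(d-1)\}$ for spherical components and $\theta=\min\{s/d,(4+2/p)/(d-1)\}$ for arbitrary covariances. Every Schwartz probability kernel attains the first rate. Arbitrary log-concave components cannot improve the second. Nothing is assumed about the zeros of the density. As a consequence, we find the order of the smallest number of components with which a mixture estimator can be minimax optimal.

## 1. Introduction

Let $B_r$ be the closed ball of radius $r$ about the origin of $\mathbb R^d$, and put $\langle x\rangle=1+|x|$. The space $C^s$ consists of functions whose derivatives of order less than $s$ are bounded and whose derivatives of order $\lceil s\rceil-1$ are Hölder with exponent $s-\lceil s\rceil+1$. Let $\mathcal F$ be the set of probability densities supported in $B_1$ with $\|f\|_{C^s(\mathbb R^d)}\le L$. For a set $\mathcal M$ of densities, put
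$$E_p(\mathcal M)=\sup_{f\in\mathcal F}\inf_{g\in\mathcal M}\|f-g\|_p .$$

We consider three sets of mixtures with at most $m$ components.

- $\mathcal S_m(\varphi)$: the components are $\sigma_i^{-d}\varphi((x-\mu_i)/\sigma_i)$ for a fixed density $\varphi$.
- $\mathcal G_m$: the components are Gaussians with arbitrary means and covariances.
- $\mathcal U_m$: the components are arbitrary *unimodal* densities, meaning bounded, upper semicontinuous densities with convex superlevel sets. Every log-concave density has such a version.

### Previous results

Nguyen, Nguyen, Westerhout and Guo [1] approximate densities in $W^{s,p}(\mathbb R^d)$, $s\le1$, by $\mathcal S_m(\varphi)$. With $1/p+1/q=1$, their rate is $m^{-s/(sq+d)}$ for $1<p\le2$ and $m^{-sq/(2sq+2d)}$ for $2\le p<\infty$. They observe that positivity prevents the method of higher-order kernels from going beyond order two. For Erlang mixtures and Hölder targets of low smoothness, Nguyen [2] obtains $m^{-s/(2d)}$ on cubes.

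For higher smoothness, the constructions of Kruijer, Rousseau and van der Vaart [3], Maugis-Rabusseau and Michel [4], and Shen, Tokdar and Ghosal [5] give $m^{-s/d}$ up to logarithms in Hellinger distance, hence in $L_1$. They require $\log f$ to be smooth, or
$$\int(|\partial^\alpha f|/f)^{(2s+\epsilon)/|\alpha|}f<\infty .$$
When $s\ge3/2$, this already excludes a density that behaves locally like $x_1^2$.

With *signed* coefficients, Hangelbroek and Ron [6] obtain $m^{-s/d}$ for Gaussians and all $s$. Recent sharp results on maximum likelihood [7] concern targets that are themselves Gaussian location mixtures.

To my knowledge, it was not known whether probability mixtures attain $m^{-s/d}$ on a full ball of high smoothness. They always do in dimension one. In higher dimensions they do so exactly up to a critical smoothness.

### New results

With division by zero read as $+\infty$, define
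$$\theta_1=\min\Big\{\frac sd,\ \frac{2+1/p}{d-1}\Big\},\qquad \theta_2=\min\Big\{\frac sd,\ \frac{4+2/p}{d-1}\Big\}.$$

**Theorem 1.** Let $d\ge1$, $s>0$, $1\le p\le\infty$, and let $L\ge L_0(s,d)$ be sufficiently large.

**(a)** $E_p(\mathcal G_m)\asymp E_p(\mathcal U_m)\asymp m^{-\theta_2}$.

**(b)** For every Schwartz density $\varphi$, $E_p(\mathcal S_m(\varphi))\lesssim m^{-\theta_1}$. The reverse inequality holds when $\varphi$ is the standard Gaussian. It also holds for every unimodal $\varphi$ when $\theta_1=s/d$.

**(c)** The statements for $p=1$ remain true if $\|f-g\|_1$ is replaced by $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$.

**(d)** The upper bounds also hold, without compact support, for densities satisfying $\|f\|_{C^s(x+B_1)}\le L\langle x\rangle^{-\tau}$ for all $x$, where $\tau>s+d$.

For example, in total variation in the plane, spherical Gaussian mixtures attain $m^{-s/2}$ exactly when $s\le6$, and general Gaussian mixtures exactly when $s\le12$. Both saturation effects are witnessed by a single $C^\infty$ density. Gaussian mixtures with a common bandwidth, as used in [1], fail to attain $m^{-s/d}$ once $s>2+1/p$, even when $d=1$ (Section 5.4).

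**Theorem 2.** Let $X_1,\dots,X_n$, $n\ge2$, be independent with density $f\in\mathcal F$, with $L$ as above.

**(a)** Let $p<\infty$. Let $(\mathcal M_m,\theta)$ be $(\mathcal G_m,\theta_2)$, or $(\mathcal S_m(\varphi),\theta_1)$ with $\varphi$ standard Gaussian. Over estimators with values in $\mathcal M_m$,
$$\inf_{\hat f}\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|_p\asymp n^{-s/(2s+d)}+m^{-\theta}.$$
Thus the minimax rate is attainable if and only if $m\gtrsim n^{s/((2s+d)\theta)}$. The upper bound holds for every Schwartz density $\varphi$.

**(b)** There is a penalized maximum likelihood Gaussian mixture estimator, not depending on $s$ or $L$, such that
$$\sup_{f\in\mathcal F}\mathbb E H^2(f,\hat f)\lesssim n^{-s/(s+d)}\log n\qquad\text{whenever } s\le 6d/(d-1).$$
No estimator has worst-case risk of smaller order than $n^{-s/(s+d)}$.

For comparison, the Gaussian least-squares result in [1] covers bounded Sobolev targets with $s\le1$, loses a logarithm, and uses nearly $n$ components. For Hölder targets, part (a) covers all $s$ without a logarithm, and uses $n^{d/(2s+d)}$ components up to the critical smoothness. We make no claim about computational efficiency.

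### Method

We write $f$ as a sum of nonnegative rescaled pieces and induct on their order of vanishing. Most orders can be reduced using balls. To reach $\theta_2$, zeros of order two and four must instead be resolved by thin plates.

The stopping-time decomposition and the splitting at quadratic zeros follow ideas of Fefferman and Phong [8]. The partitions of unity are of Whitney–Hörmander type [9]. The differential correction in Lemma 3 is as in [3, 5]. Distributing a budget of components among atoms comes from [6].

## 2. Flat functions and gluing

Fix $s$ and $p$. We prove the upper bounds in two cases at once.

- *Spherical case.* Here $\theta=\theta_1$, and $\Sigma_m$ consists of nonnegative combinations of at most $m$ translated dilates of $\varphi$. The admissible maps are $z\mapsto x+rz$, $r>0$.
- *Affine case.* Here $d\ge2$, $\theta=\theta_2$, $\varphi$ is standard Gaussian, and $\Sigma_m$ consists of nonnegative combinations of at most $m$ arbitrary Gaussians. All invertible affine maps are admissible.

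For $d=1$, the spherical case covers $\mathcal G_m$. We set $\Sigma_0=\{0\}$ and normalize the weights only at the end. **All definitions and statements below concern families of functions, with constants uniform over the family.**

To control tails, put
$$W_{m,K}(x)=\begin{cases}1,&|x|<2,\\ (m|x|)^K,&|x|\ge2.\end{cases}$$
A bounded function $h\ge0$ supported in $B_1$ *has rate* $\vartheta$ if, for every $K$,
$$\inf_{g\in\Sigma_m}\|W_{m,K}(h-g)\|_p\le C_Km^{-\vartheta}\qquad(m\ge1).$$
This property is preserved by sums of boundedly many terms.

Call $\psi\ge0$ *flat* if it is smooth and
$$|\partial^\alpha\psi|\le C_{\alpha,\eta}\,\psi^{1-\eta}\qquad\text{for all }\alpha\text{ and all }0<\eta<1.$$
The bump $\beta(x)=\exp(-1/(1-|x|^2))\mathbf 1_{|x|<1}$ is flat. Flatness is preserved by products, and by composition with affine maps of bounded linear part. It is also preserved on multiplying by a function which, on $\operatorname{supp}\psi$, is bounded below by a positive constant and has bounded derivatives of every order. In particular, normalizing lattice translates of $\beta$ gives flat partitions of unity.

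**Lemma 3.** If $\psi$ is flat and supported in $B_1$, then for every $K$ and $m\ge1$ there is $g\in\Sigma_m$ with $|\psi(x)-g(x)|\le C_Km^{-K}\langle x\rangle^{-K}$. In particular, $\psi$ has every rate.

*Proof.* Fix a large integer $N$, and write $\varphi_\sigma=\sigma^{-d}\varphi(\cdot/\sigma)$ for $\sigma\le1$. Invert the formal series $\sum_\alpha X^\alpha\int(-y)^\alpha\varphi(y)\,dy/\alpha!$, whose constant term is one. By Taylor's formula, the coefficients $b_\alpha$ of the inverse satisfy
$$\|\varphi_\sigma*u-\psi\|_\infty\lesssim\sigma^N,\qquad u=\sum_{|\alpha|<N}b_\alpha\sigma^{|\alpha|}\partial^\alpha\psi .$$
Since $b_0=1$, flatness gives $u\ge\psi-C\sigma\psi^{1-1/N}\ge-C'\sigma^N$. Set
$$g(x)=\sigma^{2d}\sum_{y\in\sigma^2\mathbb Z^d}u(y)_+\,\varphi_\sigma(x-y).$$
This sum has $O(\sigma^{-2d})$ nonzero terms. Replacing $u_+$ by $u$ changes it by $O(\sigma^{N-d})$.

The function $y\mapsto u(y)\varphi_\sigma(x-y)$ is supported in $B_1$, and its derivatives of order $J$ are $O(\sigma^{-d-J})$. By Poisson summation with $J=N+d$, its Riemann sum differs from its integral by $O(\sigma^{2J}\sigma^{-d-J})=O(\sigma^N)$. Hence $\|g-\psi\|_\infty\lesssim\sigma^{N-d}$.

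For $|x|\ge2$ we also have $g(x)\lesssim\sigma^{N-d}|x|^{-N}$. Take $\sigma=Cm^{-1/(2d)}$ and $N$ large. For bounded $m$, take $g=0$. ∎

**Lemma 4 (gluing).** Let
$$h=\sum_{j\ge0}\sum_{i\in I_j}\lambda_i\,h_i\circ T_i^{-1}$$
be bounded and supported in $B_1$. Suppose $\lambda_i\ge0$, the $T_i$ are admissible, and the $h_i$ have rate $\vartheta$. Suppose that for some $a>0$ and $u,v\ge0$, and all $j$ and $i\in I_j$:

- **(G1)** $T_iB_2\subset B_{3/2}$, and the linear part of $T_i$ has norm $\lesssim2^{-j}$;
- **(G2)** $\sup_x\sum_{i\in I_j}\langle T_i^{-1}x\rangle^{-d-2}\lesssim1$;
- **(G3)** $\lambda_i\lesssim2^{-aj}$, $\ \#I_j\lesssim2^{uj}$, and $\sum_{i\in I_j}|\det T_i|\lesssim2^{-vj}$.

Call $\omega=(a+v/p)/u$ the *exponent of the series*. If $\omega\ne\vartheta$, then $h$ has rate $\min(\omega,\vartheta)$.

*Proof.* Hölder's inequality and (G2) give, for any functions $e_i$,
$$\Big\|\sum_{i\in I_j}e_i\circ T_i^{-1}\Big\|_p\lesssim\Big(\sum_{i\in I_j}|\det T_i|\Big)^{1/p}\max_{i\in I_j}\|\langle\cdot\rangle^{d+2}e_i\|_p. \tag{1}$$
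Approximate each $h_i$, $i\in I_j$, with $m_j$ components. For small $c,\eta>0$, choose
$$m_j=\begin{cases}\lfloor cm2^{-(u+\eta)j}\rfloor,&\omega>\vartheta,\\ \lfloor2^{(u-\eta)(J-j)}\rfloor,\ \text{ where }2^{uJ}=cm,&\omega<\vartheta.\end{cases}$$
In both cases $\sum_jm_j\#I_j\le m$. There is also a fixed $A\ge1$ such that $m\lesssim(2^jm_j)^A$ whenever $m_j\ge1$.

If $|T_iz|\ge2$, then (G1) gives $|z|>2$ and $2^j|T_iz|\lesssim|z|$. Therefore
$$W_{m,K}(T_iz)\langle z\rangle^{d+2}\lesssim W_{m_j,AK+d+2}(z)\qquad(m_j\ge1).$$
If $m_j=0$, the error is $h_i$ itself, and $W_{m,K}\circ T_i=1$ on its support. By (1), the total weighted error is at most a constant times
$$\sum_j2^{-(a+v/p)j}(1+m_j)^{-\vartheta}.$$
In the first case this is $O(m^{-\vartheta})$, provided $(u+\eta)\vartheta<a+v/p$. In the second it is $O(2^{-(a+v/p)J})=O(m^{-\omega})$, provided $(u-\eta)\vartheta>a+v/p$. ∎

A *pair* $(\psi,f)$ consists of a flat $\psi$ supported in $B_1$ and a function $f\ge0$ bounded in $C^s(\mathbb R^d)$. For an integer $0\le k<s$, the pair has *order at most $k$* if
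$$\max_{|\alpha|\le k}|\partial^\alpha f|\ge c>0\quad\text{on }\operatorname{supp}\psi .$$

**Lemma 5.** If $(\psi,f)$ has order zero, then $\psi f$ has rate $s/d$.

*Proof.* Take a smooth compactly supported kernel with integral one and vanishing moments of positive orders less than $s$. Let $S_j$ be the convolution of $f$ with this kernel at scale $2^{-j}$. Taylor's formula gives
$$\|f-S_j\|_\infty\lesssim2^{-js},\qquad\|\partial^\alpha(S_{j+1}-S_j)\|_\infty\le C_\alpha 2^{j(|\alpha|-s)}\quad\text{for all }\alpha.$$
Put $u_j=S_j-A2^{-js}$. For large $A$ we have $u_{j+1}-u_j\asymp2^{-js}$ everywhere. Choose a fixed $j_0\ge3$ with $u_{j_0}\ge c/2$ on $\operatorname{supp}\psi$. Then
$$\psi f=\psi u_{j_0}+\sum_{j\ge j_0}\psi\,(u_{j+1}-u_j).$$
The first term is flat. A flat lattice partition of unity at scale $2^{-j}$ cuts the $j$th term into $O(2^{jd})$ pieces, each equal to $2^{-js}$ times a rescaled flat function. Apply Lemmas 3 and 4 with $(a,u,v)=(s,d,0)$. ∎

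## 3. Decomposition into nonnegative pieces

Write $x=(x',x_d)$. Fix $b\in[1,2]$ and a function $\gamma$ on $\mathbb R^{d-1}$ whose gradient is bounded and satisfies
$$|\nabla\gamma(x')-\nabla\gamma(y')|\lesssim|x'-y'|^{b-1}.$$
When $b=1$ we always take $\gamma=0$. This is the only choice used in the spherical case. Define
$$Y(x)=x_d-\gamma(x'),\qquad \mathsf d(x,y)=|x'-y'|+|Y(x)-Y(y)|^{1/b},$$
$$T_{x,r}z=x+\big(rz',\ r\nabla\gamma(x')\cdot z'+r^bz_d\big),\qquad w(\alpha)=|\alpha'|+b\alpha_d .$$
Then $\mathsf d$ is a metric, and its open balls $D(x,r)$ have volume proportional to $r^{d-1+b}$. Since $Y(T_{x,r}z)-Y(x)=r^b(z_d+O(|z'|^b))$, we have
$$\mathsf d(T_{x,r}z,x)\asymp r\big(|z'|+|z_d|^{1/b}\big). \tag{2}$$

**Lemma 6.** Let $(\psi,f)$ be a pair and $0<a\le s$. There is a function $\rho:\mathbb R^d\to[0,1]$ with the following properties.

**(i)** If $\rho(x)>0$, then $F_x=\rho(x)^{-a}f\circ T_{x,\rho(x)}$ satisfies
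$$\|F_x\|_{C^s(B_1)}\lesssim1,\qquad\max_{w(\alpha)<a}|\partial^\alpha F_x(0)|\ge1.$$
Its top-order Hölder seminorm is $O(\rho(x)^{s-a})$.

**(ii)** If $\sup_{D(y,r)}f=O(r^a)$ as $r\to0$, then $\rho(x)\le\mathsf d(x,y)$ for all $x$.

**(iii)** For every sufficiently small fixed $\kappa>0$, there are points $x_i\in\operatorname{supp}\psi$ and pairs $(\psi_i,f_i)$ such that
$$\psi f=\sum_i\rho_i^a\,(\psi_if_i)\circ T_i^{-1}. \tag{3}$$
Here $\rho_i=\rho(x_i)>0$, $T_iz=T_{x_i,\rho_i}(\kappa z)$, and $f_i(z)=F_{x_i}(\kappa z)$ on $B_2$. The sets $T_iB_2$ have bounded overlap. Conditions (G1) and (G2) hold with $I_j=\{i:2^{-j-1}<\rho_i\le2^{-j}\}$.

**(iv)** Suppose that, within a fixed distance of $\operatorname{supp}\psi$, the set $\{0<\rho\le t\}$ has measure $O(t^v)$. Then (G3) holds with $u=d-1+b-v$, for small $\kappa$.

*Proof.* For $|\alpha|<s$ put $c_\alpha(y)=\partial^\alpha(f\circ T_{y,1})(0)$. On any fixed ball, for $r\le1$,
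$$f(T_{y,r}z)=\sum_{|\alpha|<s}r^{w(\alpha)}c_\alpha(y)\frac{z^\alpha}{\alpha!}+O(r^s). \tag{4}$$
Let $M\ge1$ bound all the $|c_\alpha|$, and define
$$\rho^*(y)=\max_{w(\alpha)<a}\big(|c_\alpha(y)|/M\big)^{1/(a-w(\alpha))},\qquad\rho(x)=\inf_y\{\rho^*(y)+\mathsf d(x,y)\}.$$
Then $\rho\le\rho^*\le1$, and $\rho$ is 1-Lipschitz for $\mathsf d$. Since $f\le M(\rho^*)^a$, continuity shows that $f=0$ wherever $\rho=0$.

(i) The lower bound follows from $\rho(x)\le\rho^*(x)$. For the upper bound, put $r=\rho(x)$ and choose $y$ with $\rho^*(y)+\mathsf d(x,y)\le2r$. Every coefficient in (4) is then $O(r^a)$. For $w(\alpha)<a$ this follows from the definition of $\rho^*$, and for the other terms from $r\le1$.

By (2), $T_{x,r}B_1\subset T_{y,r}B_R$ for a fixed $R$. Hence $F_x$ is bounded on $B_1$. Its top-order seminorm is $O(r^{s-a})$ because the linear part of $T_{x,r}$ has norm $O(r)$. These two bounds control all intermediate derivatives.

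(ii) By (2) and (4), $r^{w(\alpha)}c_\alpha(y)=O(r^a)$ as $r\to0$. Thus $\rho^*(y)=0$.

(iii) Take $\kappa\le1/3$ small, and then $\epsilon\in(0,1)$ small. By (2) we can arrange that
$$D(x,\epsilon r)\subset T_{x,r}B_{\kappa/2},\qquad T_{x,r}B_{2\kappa}\subset D(x,r/2).$$
In $\Omega=\operatorname{supp}\psi\cap\{\rho>0\}$, choose a maximal set of points $x_i$ for which the balls $D(x_i,\epsilon\rho_i/4)$ are disjoint. By maximality and the Lipschitz property, the balls $D(x_i,\epsilon\rho_i)$ cover $\Omega$. Hence so do the sets $T_iB_{1/2}$.

On $T_iB_2$ we have $\rho_i/2\le\rho\le3\rho_i/2$. Intersecting sets $T_iB_2$ and $T_lB_2$ therefore have $\rho_i\asymp\rho_l$. By comparing volumes, each meets boundedly many others. For such $i$ and $l$, the map $T_l^{-1}T_i$ has bounded linear part, because $|\nabla\gamma(x_i')-\nabla\gamma(x_l')|\lesssim\rho_i^{b-1}$. Put
$$\psi_i=\frac{\beta\cdot(\psi\circ T_i)}{\sum_l\beta\circ T_l^{-1}T_i},$$
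extended by zero off the support of the numerator. On that support, the denominator is bounded below and has bounded derivatives. Thus $\psi_i$ is flat.

Let $f_i$ be $F_{x_i}(\kappa\,\cdot)$ times a fixed nonnegative cutoff that equals one on $B_2$ and is supported in $B_3$. This gives (3), and (G1) holds for small $\kappa$.

For $R\ge1$, at most $O(R^{d+1})$ of the points $x_i$, $i\in I_j$, lie in $D(x,R2^{-j})$. Also $2^j\mathsf d(x,x_i)\lesssim\langle T_i^{-1}x\rangle$ by (2). This proves (G2).

(iv) Bounded overlap gives $\sum_{I_j}|\det T_i|\lesssim2^{-vj}$. Each determinant is $\asymp2^{-j(d-1+b)}$, which gives the count. ∎

The constants in (i) do not depend on $\kappa$. So if $|\partial^\alpha F_{x_i}(0)|\ge c$, then $(\psi_i,f_i)$ has order at most $|\alpha|$ once $\kappa$ is small. In particular, **if $b=1$, all pieces have order at most $\lceil a\rceil-1$.**

The next lemma avoids a logarithmic loss at the critical smoothness.

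**Lemma 7.** Suppose that in (3) we have $a<s$, all pieces have order zero, and (G3) holds with $u=d-1$. Then $\psi f$ has rate $\min\{s/d,(a+v/p)/(d-1)\}$.

*Proof.* Let $P_i$ be the Taylor polynomial of $f_i$ at zero, of degree less than $s$, and put $\epsilon_i=\rho_i^{s-a}$. By Lemma 6(i), $\|f_i-P_i\|_{C^s(B_2)}\lesssim\epsilon_i$. For a large constant $A$, write
$$\rho_i^a\psi_if_i=\rho_i^a\,\psi_i(P_i-A\epsilon_i)+\rho_i^s\,\psi_i\Big(A+\frac{f_i-P_i}{\epsilon_i}\Big).$$
Use this splitting when $\rho_i$ is below a small constant. Then $\psi_i(P_i-A\epsilon_i)$ is flat. By Lemmas 3 and 4, the first terms sum to a function of rate $(a+v/p)/(d-1)$, or of every rate if $d=1$.

The second terms are order-zero pieces with amplitude $O(\rho_i^s)$. So are the unsplit terms, for which $\rho_i\asymp1$. Their series has exponent $(s+v/p)/(d-1)>s/d$. By Lemmas 4 and 5, it has rate $s/d$. ∎

## 4. Proof of the upper bounds

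### 4.1 Local structure at a zero

**Lemma 8.** Let $(\psi,f)$ have order at most $k$, where $1\le k<s$. If $k$ is odd, the pair has order at most $k-1$.

If $k$ is even, $\psi$ can be split into boundedly many flat functions so that each resulting pair either has order at most $k-1$ or has the following form. After a rotation, a fixed neighbourhood of $\operatorname{supp}\psi$ lies in a bounded cylinder $U=U'\times I$ on which
$$\partial_d^kf\ge c,\qquad|\partial_d^{k-1}f(x)|\asymp|x_d-\gamma(x')|. \tag{5}$$
Here $\gamma(U')\subset I$, and $\gamma$ is bounded in $C^{s-k+1}(\mathbb R^{d-1})$.

*Proof.* Split $\psi$ into flat pieces whose supports have diameter at most a small constant $\delta$. A piece has order at most $k-1$, with constant $\delta$, unless its support contains a point $x_0$ at which all derivatives of order less than $k$ have size at most $\delta$.

At such a point, $\max_{|e|=1}|\partial_e^kf(x_0)|\ge c_1$, with $c_1$ independent of $\delta$. Nonnegativity gives, for $0<t\le1$,
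$$0\le f(x_0+te)\le C\delta+\frac{t^k}{k!}\partial_e^kf(x_0)+Ct^{\min(s,k+1)}.$$
Choosing first $t$ and then $\delta$ small yields $\partial_e^kf(x_0)\ge-c_1/2$ for every unit vector $e$. For odd $k$ this is impossible.

For even $k$, rotate so that $\partial_d^kf(x_0)\ge c_1$. Then $\partial_d^kf\ge c_1/2$ on a neighbourhood of $x_0$ whose size is independent of $\delta$. Inside it, choose a cylinder about $x_0$ whose base is small relative to its height. For small $\delta$, the function $\partial_d^{k-1}f$ has opposite signs at the two ends of the cylinder. Its zero set is therefore a graph, and the implicit function theorem bounds the defining function $\gamma$ in $C^{s-k+1}$. Halve the base and extend $\gamma$ using a cutoff. ∎

### 4.2 Induction on the order

We will prove the following statement:

**(P$_d$)** If $f\ge0$ is supported in a unit ball of $\mathbb R^d$ and $\|f\|_{C^s}\le1$, then some $g\in\Sigma_m$ satisfies $\|f-g\|_p+\|f-g\|_1\lesssim m^{-\theta}$.

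In the affine case we argue by induction on $d$ and assume (P$_{d-1}$). The spherical case needs no such assumption and supplies the base $d=1$.

**Proposition 9.** If $(\psi,f)$ has order at most $k<s$, then $\psi f$ has rate $\theta$.

*Proof.* We induct on $k$. Lemma 5 treats $k=0$. By Lemma 8, we may assume that $k$ is even and that (5) holds. In the affine case, rotations preserve the problem. In the spherical case, we use (5) only to estimate a measure and do not rotate the components.

**Step 1: the spherical case, and the affine case with $k\ge6$.**

Apply Lemma 6 with $b=1$ and $a=k$. The pieces have order at most $k-1$. Where $\rho>0$, part (i) shows that the derivatives of $f$ of order $k-1$ are $O(\rho)$. By (5), part (iv) applies with $v=1$. The series has exponent
$$\frac{k+1/p}{d-1}.$$
This exceeds $\theta_1$ if $k\ge4$, and exceeds $\theta_2$ if $k\ge6$. In these cases Lemma 4 and the induction hypothesis apply.

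If $k=2$, the pieces have order zero by Lemma 8, and Lemma 7 gives rate $\theta_1$. Only the affine case with $k=2$ or $k=4$ remains.

**Step 2: the affine case with $k=2$.**

On $U'$ put $G(x')=f(x',\gamma(x'))\ge0$. Since $\partial_df$ vanishes on the graph of $\gamma$,
$$\nabla G(x')=(\nabla_{x'}f)(x',\gamma(x')).$$
Both $\nabla f$ and $\gamma$ are bounded in $C^{s-1}$, and $s-1>1$. Thus $G$ is bounded in $C^s$. By (5), $\tilde f=f-G\asymp Y^2$ on $U$.

After multiplying by cutoffs, we may regard $G$ and $\tilde f$ as globally defined, nonnegative, compactly supported $C^s$ functions. They satisfy $\psi f=\psi G+\psi\tilde f$. Moreover, $\tilde f\lesssim Y^2$ everywhere and $\tilde f\asymp Y^2$ near $\operatorname{supp}\psi$.

*The term $\psi G$.* Let $\theta'$ be the value of $\theta_2$ in dimension $d-1$. Then $\theta'>\theta$, so we can fix $\eta>0$ with $(1-\eta)\theta'\ge\theta$. Use (P$_{d-1}$) to approximate $G$ by $g_1(x')$ with $\lfloor m^{1-\eta}\rfloor$ components. Use Lemma 3 to approximate $\psi$ by $g_2(x)$ with $\lfloor m^\eta\rfloor$ components.

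A Gaussian in $x'$ times a Gaussian in $x$ is a positive multiple of a Gaussian in $x$. Hence $g_1g_2\in\Sigma_m$, and
$$\psi G-g_1g_2=\psi(G-g_1)+g_1(\psi-g_2).$$
The first term is supported in $B_1$ and has $L_p$ norm $O(m^{-\theta})$. Since $\|g_1\|_{L_p(\mathbb R^{d-1})}\lesssim1$, Lemma 3 makes the weighted norm of the second term smaller than any prescribed power of $1/m$. So $\psi G$ has rate $\theta$.

*The term $\psi\tilde f$.* Take $b=2$ if $s>4$. Otherwise take $b\in(1,s/2)$ sufficiently close to $s/2$. In either case,
$$b\le s-1,\qquad2b<s,\qquad\frac{b(2+1/p)}{d-1}\ge\theta_2 .$$
Apply Lemma 6 to $(\psi,\tilde f)$ with this $b$, the function $\gamma$, and $a=2b$.

Part (ii), with $y=(x',\gamma(x'))$, gives $\rho(x)^b\le|Y(x)|$. Hence $F_{x_i}(0)=\rho_i^{-2b}\tilde f(x_i)\gtrsim1$, and the pieces have order zero. Conversely, $F_x(0)\lesssim1$ gives $|Y(x)|\lesssim\rho(x)^b$ near $\operatorname{supp}\psi$, wherever $\rho(x)>0$. So part (iv) holds with $v=b$ and $u=d-1$. Lemma 7 gives rate $\theta$.

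**Step 3: a special class of pairs in the affine case with $k=4$.**

The induction hypothesis covers pairs of order at most three. We claim that rate $\theta$ also holds for every pair satisfying
$$\big|\{x\in B_2:\max_{|\alpha|=3}|\partial^\alpha f(x)|\le t\}\big|\lesssim t^2\qquad(t>0). \tag{6}$$
Indeed, apply Lemma 6 with $b=1$ and $a=4$. The pieces have order at most three. The third derivatives of $f$ are $O(\rho)$ where $\rho>0$, so (6) gives $v=2$. The exponent of the series is $(4+2/p)/(d-2)>\theta_2$, and Lemma 4 applies.

**Step 4: the affine case with $k=4$.**

Choose $b=\min\{s/4,\,11/9\}$. Since $s>4$,
$$1<b\le s-3,\qquad4b\le s,\qquad4b<5,\qquad\frac{b(4+1/p)}{d-1}>\theta_2. \tag{7}$$
For the last inequality, compare with $s/d$ if $b=s/4$. Otherwise use $\frac{11}9(4+1/p)>4+2/p$.

Apply Lemma 6 with this $b$, the function $\gamma$ from (5), and $a=4b$. For $x\in U$ with $\rho(x)>0$,
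$$|\partial_d^3F_x(0)|=\rho(x)^{-b}|\partial_d^3f(x)|\asymp\rho(x)^{-b}|Y(x)|,\qquad\partial_d^4F_x(0)=\partial_d^4f(x)\ge c. \tag{8}$$
Thus $|Y|\lesssim\rho^b$ at these points, and part (iv) holds with $v=b$ and $u=d-1$. By (7), the exponent of the series exceeds $\theta_2$. It remains to show that every piece either has order at most three or satisfies (6).

Write $x=x_i$ and $F=F_x$. Let $\eta\in(0,1)$ be a small constant, chosen before $\kappa$. If some derivative of $F$ of order at most three has size at least $\eta$ at zero, the piece has order at most three.

Suppose not. By Lemma 6(i), $|\partial^\alpha F(0)|\ge1$ for some $\alpha$ with $|\alpha|\le w(\alpha)<4b<5$. Necessarily $|\alpha|=4$. Also $\alpha\ne4e_d$, since $w(4e_d)=4b$. So $\alpha=\nu+e_l$ with $|\nu|=3$ and $l<d$.

The point $z^*=(0,-\rho(x)^{-b}Y(x))$ is mapped by $T_{x,\rho(x)}$ to $(x',\gamma(x'))$. By (8), $|z^*|\lesssim\eta$. Differentiating the identity $\partial_d^3f(y',\gamma(y'))=0$ at $y'=x'$ gives $\partial_l\partial_d^3F(z^*)=0$. Consequently,
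$$|\partial_l\partial_d^3F(0)|\lesssim\eta^{\min(1,s-4)}.$$
The Jacobian of $(\partial^\nu F,\partial_d^3F)$ with respect to $(z_l,z_d)$ at zero is
$$\partial^\alpha F(0)\,\partial_d^4F(0)-\partial_d\partial^\nu F(0)\,\partial_l\partial_d^3F(0).$$
For small $\eta$, its absolute value is at least $c/2$.

Complete these two functions by the other $d-2$ coordinates. The resulting map has a uniformly Hölder derivative, so it is uniformly bi-Lipschitz on a fixed ball about zero. On that ball, the set where both functions have size at most $t$ has measure $O(t^2)$. For small $\kappa$, the function $f_i$ therefore satisfies (6).

By the induction hypothesis and Step 3, all pieces have rate $\theta$. Lemma 4 completes the proof. ∎

### 4.3 Arbitrary nonnegative functions

We now prove (P$_d$). After translation and rescaling, $f$ is supported in $B_{1/2}$. Apply Lemma 6 to the pair $(\beta,f/\beta)$ with $b=1$ and $a=s$. This gives
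$$f=\sum_i\rho_i^s\,h_i\circ T_i^{-1}.$$
The $h_i$ have rate $\theta$ by Proposition 9. Bounded overlap gives $\sum_i\rho_i^d\lesssim1$.

Put $m_i=\lfloor cm\rho_i^d\rfloor$, so that $\sum_i m_i\le m$. Approximate $h_i$ by $g_i\in\Sigma_{m_i}$ using the weight with $K=d+2$, and let $e_i=\rho_i^s(h_i-g_i)$. Since $d\theta\le s$,
$$\|e_i\|_p+\|e_i\|_1\lesssim\rho_i^s(1+m_i)^{-\theta}\lesssim m^{-\theta}.$$
Summing gives the $L_1$ bound. By bounded overlap, the inner parts $(e_i\mathbf 1_{B_2})\circ T_i^{-1}$ also sum to $O(m^{-\theta})$ in $L_p$.

The outer part vanishes if $m_i=0$. Otherwise,
$$\|\langle\cdot\rangle^{d+2}e_i\mathbf 1_{B_2^c}\|_p\lesssim m^{-\theta}/m_i .$$
By (1), the outer parts with $i\in I_j$ contribute $O(m^{-\theta}2^{jd}/m)$. They occur only when $2^{jd}\lesssim m$, so their total is $O(m^{-\theta})$. This proves (P$_d$).

Under the assumption of Theorem 1(d), a lattice partition of unity gives $f=\sum_{k\in\mathbb Z^d}f_k$. Each $f_k\ge0$ is supported in a unit ball and has $C^s$ norm $O(\langle k\rangle^{-\tau})$. Give it $\lfloor cm\langle k\rangle^{-d-\eta}\rfloor$ components. For small $\eta>0$, the total error in $L_p$ and $L_1$ is
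$$\lesssim m^{-\theta}\sum_k\langle k\rangle^{-\tau+(d+\eta)\theta}\lesssim m^{-\theta}.$$

Finally, if $f$ is a density, then $|\int g-1|\lesssim m^{-\theta}$. For large $m$, normalizing $g$ preserves the bounds. For bounded $m$ they are trivial. Since $\mathcal G_m\subset\mathcal U_m$ and $H^2(f,g)\le\|f-g\|_1$, all upper bounds in Theorem 1 follow. ∎

## 5. Proof of the lower bounds

In each construction we find, for every candidate mixture $g$, a set $A$ and a number $\Delta$ such that
$$\int_A|f-g|\gtrsim\Delta,\qquad\int_Af\lesssim\Delta. \tag{9}$$
Hölder's inequality then gives $\|f-g\|_p\gtrsim\Delta|A|^{1/p-1}$. Writing $H=H(f,g)$, Cauchy–Schwarz gives $\int_A|f-g|\le H\,(2(\int_Af)^{1/2}+H)$. Hence also $H^2\gtrsim\Delta$.

A unimodal density attains its maximum over any closed ball at some point $\mu$. Within that ball, it is nonincreasing along rays from $\mu$.

### 5.1 The bound $m^{-s/d}$ for unimodal components

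Choose $2m$ disjoint balls $z_i+B_{8h}\subset B_{1/2}$ with $h\asymp m^{-1/d}$. On $B_{1/2}$ let
$$f(x)=ch^s\sum_i\beta((x-z_i)/h).$$
Put the remaining mass in a multiple of a fixed smooth bump in $B_1\setminus B_{1/2}$. Then $f\in\mathcal F$ for large $L$.

Let $g\in\mathcal U_m$. For each component $G$, choose a maximizer $\mu$ over $B_1$. At least $m$ of the balls contain none of these points. Let $z$ be the centre of one of them.

The homothety about $\mu$ with ratio $1-3h/|z-\mu|\in[1/2,1)$ maps $z+B_h$ into the annulus $z+(B_{4h}\setminus B_h)$. It does not decrease $G$. Summing over components,
$$\int_{z+B_h}g\le2^d\int_{z+(B_{4h}\setminus B_h)}g .$$
Since $f$ vanishes on the annulus, $\int_{z+B_{4h}}|f-g|\gtrsim h^{s+d}$. Thus (9) holds with $A=B_{1/2}$ and $\Delta=h^s\asymp m^{-s/d}$.

### 5.2 Saturation for unimodal components

Let $d\ge2$. Fix a smooth density supported in $B_1$ that is a positive multiple of $(|x|-1/2)^2$ near the sphere $|x|=1/2$. Dilating by two, we may work with $f(x)=c_0(|x|-1)^2$ near the unit sphere.

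For small $t,\delta>0$, put
$$A_0=\{1\le|x|\le1+\delta t\},\qquad A_1=\{1+t\le|x|\le1+2t\},\qquad A=\{1\le|x|\le1+2t\}.$$
Let $G$ be unimodal, with maximizer $\mu$ over $B_{1+2t}$. We claim that
$$\int_{A_1\setminus(\mu+B_{10\sqrt t})}G\le\frac{C_d}\delta\int_{A_0}G. \tag{10}$$

Consider a ray from $\mu$ that meets the domain on the left. Its line cuts $B_{1+2t}$ in a chord of half-length $\ell\ge5\sqrt t$. Let $y$ be the signed distance from the midpoint of the chord, increasing along the ray. On $A$,
$$0\le\ell^2-y^2=(1+2t)^2-|x|^2\le5t.$$
So $A$ meets the chord in two end segments, each of length at most $\sqrt t$, on which $|y|\asymp\ell$. Only the forward segment contributes to the left side of (10), and it lies at least $9\sqrt t$ beyond $\mu$.

On this segment, $d|x|/dy\asymp\ell$. Its part in $A_0$ has length $\asymp\delta t/\ell$, and precedes its part in $A_1$, which has length $\asymp t/\ell$. Along the segment, $G$ is nonincreasing and the distance to $\mu$ varies by a factor of at most $10/9$. Integration in polar coordinates about $\mu$ proves (10).

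Each ball of radius $10\sqrt t$ covers a fraction $O(t^{(d-1)/2})$ of $A_1$. Take $t=cm^{-2/(d-1)}$ with $c$ small. For $g\in\mathcal U_m$, remove the balls associated with its components. This leaves a set $A_1'\subset A_1$ of at least half the measure, and
$$\int_{A_1'}g\le\frac{C_d}\delta\int_{A_0}g .$$
On the other hand, $\int_{A_1'}f\gtrsim t^3$, whereas $\delta^{-1}\int_{A_0}f\lesssim\delta^2t^3$. For a small fixed $\delta$, (9) follows with $\Delta=t^3$ and $|A|\asymp t$. Therefore
$$\|f-g\|_p\gtrsim t^{2+1/p}\asymp m^{-(4+2/p)/(d-1)}.$$

### 5.3 Saturation for spherical Gaussians

Let $R\ge4$, and let $G$ be a positive multiple of the $N(\mu,\sigma^2I)$ density. Suppose that $|\mu|\ge R^2$ or $\sigma\ge R$. We claim that, for every $S\subset B_1$ of positive measure,
$$\operatorname{avg}_{B_1}G\le e^3\operatorname{avg}_SG+e^{4-R}R^d\operatorname{avg}_{B_R}G. \tag{11}$$
Normalize $G(0)=1$ and put $\xi=\mu/\sigma^2$. On $B_R$,
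$$\xi\cdot x-\tfrac12\max(1,|\xi|)\le\log G(x)\le\xi\cdot x .$$
If $|\xi|\le1$, the first term on the right of (11) suffices. If $|\xi|>1$, then $G\le e^{|\xi|}$ on $B_1$, while $G\ge e^{(R-3)|\xi|}$ on the unit ball centred at $(R-1)\xi/|\xi|$. In that case the second term suffices.

For a unit vector $e$, take $S=\{x\in B_1:|e\cdot x|\le\delta\}$. If $G$ is replaced by $(e\cdot x)^2$, the left side of (11) equals $1/(d+2)$. For fixed large $R$ and small $\delta$, the right side is less than half of this.

Take $f$ as in Section 5.2. As $t\to0$, $t^{-2}f(e+tx)\to c_0(e\cdot x)^2$ uniformly in $e$ and $x\in B_R$. So this rescaled function violates (11) by a fixed margin for small $t$.

Let $t=cm^{-1/(d-1)}$, and choose $2m$ unit vectors $e$ for which the balls $e+B_{R^2t}$ are disjoint. Let $g$ be an $m$-component spherical Gaussian mixture. At least $m$ of these balls contain none of its means. For each of them, $g(e+t\,\cdot)$ satisfies (11), and hence
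$$\int_{e+B_{Rt}}|f-g|\gtrsim t^{d+2}.$$
Summing gives (9) with $A=\{||x|-1|\le Rt\}$ and $\Delta=t^3$. Thus
$$\|f-g\|_p\gtrsim m^{-(2+1/p)/(d-1)}.$$
This completes the proof of Theorem 1. ∎

### 5.4 Two comparisons with [1]

*Varying the scale is necessary.* Suppose all components are Gaussian with covariance $\sigma^2I$, and allow $d\ge1$. If $\sigma<cm^{-1/d}$ with $c$ small, half the mass of $g$ lies on a set of small measure. The error is then bounded below by a constant. Otherwise, take $t\asymp m^{-1/d}$ small with $Rt\le\sigma$. Inequality (11) then applies at every point $e$ of the sphere. Summing over $\asymp t^{1-d}$ disjoint balls gives an error $\gtrsim m^{-(2+1/p)/d}$.

*Some decay is necessary.* The Sobolev balls in [1] carry no tail condition. Repeat Section 5.1 in a large ball, with $2m$ bumps of mass $1/(2m)$ and radius $h=m^{-1/(sq+d)}$. The $W^{s,p}$ norm is $O(h^{-s}(mh^d)^{-1/q})=O(1)$. The error is $\gtrsim(mh^d)^{-1/q}=m^{-s/(sq+d)}$. So for $1<p\le2$ and unimodal kernels, the rate in [1] is sharp on sufficiently large Sobolev balls, and it is caused by mass spreading to infinity.

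## 6. Proof of Theorem 2

**(a)** The minimax $L_p$ risk on $\mathcal F$ is of order $n^{-s/(2s+d)}$ for $1\le p<\infty$. It is attained by a kernel estimator $\tilde f$ with an even higher-order kernel $K$ and bandwidth $h=n^{-1/(2s+d)}$. This is classical; see [10]. Together with Theorem 1, it gives the lower bound.

For the upper bound we project the kernel estimator, as in [11]. Choose $\hat f$ from a countable dense subset of $\mathcal M_m$ so that it minimizes $\|g-\tilde f\|_p$ to within $1/n$. Then
$$\|\hat f-f\|_p\le2\|\tilde f-f\|_p+E_p(\mathcal M_m)+1/n,$$
and Theorem 1 applies. For $p=2$, this is least squares with the smoothed criterion $\|g\|_2^2-\frac2n\sum_i(K_h*g)(X_i)$.

**(b)** We use the minimum description length argument of Barron, Cover and Li [12]. For $m,N\ge1$, let $\mathcal G_{m,N}\subset\mathcal G_m$ consist of the mixtures whose weights, means and covariances have all entries in $2^{-N}\mathbb Z\cap[-2^N,2^N]$. This set has at most $e^{C_dmN}$ elements. On the union of these sets, put
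$$\ell(g)=A\min\{mN:g\in\mathcal G_{m,N}\},$$
with $A=A(d)$ so large that $\sum_ge^{-\ell(g)}\le1$. Let $\hat f$ maximize $\sum_i\log g(X_i)-2\ell(g)$.

Write $a(g)=\int\sqrt{fg}$. Then
$$\mathbb E\sum_ge^{-\ell(g)}a(g)^{-n}\prod_{i=1}^n\sqrt{g(X_i)/f(X_i)}\le1 .$$
In particular, the series converges almost surely, so a maximizer exists. Keep only the term $g=\hat f$, apply Jensen's inequality, and use $H^2\le-2\log a$. By the maximizing property of $\hat f$,
$$\mathbb EH^2(f,\hat f)\le\inf_g\{\mathrm{KL}(f\|g)+2\ell(g)/n\}. \tag{12}$$

Let $m\ge2$ and $\epsilon=m^{-s/d}$. Since $s\le6d/(d-1)$, Theorem 1 gives $g\in\mathcal G_m$ with $\|f-g\|_1\lesssim\epsilon$. Each of the following changes preserves this bound.

1. Convolve $g$ with $N(0,\sigma^2I)$, where $\sigma^{\min(s,1)}=\epsilon$. All covariances are now at least $\sigma^2I$.
2. Replace by $N(0,I)$ every component that gives $B_1$ mass less than $1/2$. Their total weight is $O(\epsilon)$. The other components have bounded means and covariances.
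3. Mix in $N(0,I)$ with weight $\epsilon$.
4. Round the parameters to obtain an element of $\mathcal G_{m+1,N}$, with $N$ a sufficiently large multiple of $\log m$.

The resulting mixture satisfies $f/g\lesssim1/\epsilon$. For $0\le y\le M$ with $M\ge1$, we have $y\log y\le(y-1)_+(1+\log M)$. Hence $\mathrm{KL}(f\|g)\lesssim\epsilon\log m$. The right side of (12) is therefore $O((m^{-s/d}+m/n)\log m)$. Taking $m\asymp n^{d/(s+d)}$ proves the upper bound.

For the lower bound, use the bumps of Section 5.1 with $h\asymp n^{-1/(s+d)}$, each of mass $c/n$ for a small $c$. Arrange them in $\asymp h^{-d}$ pairs and retain one bump from each pair. Changing one choice changes the law of the sample by at most $c$ in total variation. The two choices are at squared Hellinger distance $2c/n$, and different pairs have disjoint supports. Assouad's lemma gives risk $\gtrsim h^{-d}/n\asymp n^{-s/(s+d)}$. ∎
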